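\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Thm}{Theorem}

\newenvironment{proof}{\par\medskip\noindent{\em Proof. }}{\hfill $\square$\par\medskip}

\def\<{\langle}
\def\>{\rangle}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\G{\Gamma}

\title{A Short Proof of the Normaliser Theorem\\ for Limit Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
Let $S$ be a non-trivial subgroup of a limit group, with
$\dim_\Q H_1(S,\Q)<\infty$. Bridson and Howie proved that $S$ is finitely
generated, and that it has finite index in its normaliser unless the
normaliser is abelian. We give a short proof, by induction over extensions
of centralisers.
\end{abstract}

A {\em limit group} is a finitely generated group that is {\em fully
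residually free}: each of its finite subsets is mapped injectively by some
homomorphism to a free group. Free groups and free abelian groups of finite
rank are examples, as are closed orientable surface groups. The structure
theory of these groups is due to O.~Kharlampovich and A.~Myasnikov \cite{KM}
and to Z.~Sela \cite{Sela}; see \cite{CG} for a survey.

This note gives a simpler proof of the following two theorems of
M.~R.~Bridson and J.~Howie \cite{BH}.

\begin{Thm}\label{norm}
Let $H\neq 1$ be a finitely generated subgroup of a limit group $\G$, with
normaliser $N$. Then $N$ is abelian or $N/H$ is finite.
\end{Thm}

The hypothesis $H\neq1$, which is tacit in the first version of \cite{BH},
is clearly necessary.

\begin{Thm}\label{fg}
Every subgroup $S$ of a limit group with $\dim_\Q H_1(S,\Q)<\infty$ is
finitely generated.
\end{Thm}

The statement in the abstract follows on applying Theorem \ref{fg} and then
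Theorem \ref{norm} to $S$.

The proof in \cite{BH} starts from the embedding of limit groups in
$\omega$-residually free towers. We start instead from their embedding in
iterated extensions of centralisers \cite{KM}, as Wilton does in \cite{W}.
This is the only substantial result that we quote; the rest is elementary
Bass--Serre theory.

The main saving is in Theorem \ref{norm}. Bridson and Howie first prove a
normal subgroup theorem for an auxiliary class of groups, built by
amalgamation over finite and just-infinite subgroups. They place the
non-abelian limit groups in this class by a double induction, and then show
that normalisers are finitely generated. We need none of these three steps.
We keep their observation that $N/H$ acts on a finite quotient graph
\cite[Proposition 2.2]{BH}, but apply it to {\em two} adjacent edges. If $N/H$
is infinite, then the stabilisers of these edges contain non-commuting elements
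that are congruent modulo $H$, and this gives a counterexample inside the
stabiliser of the common vertex.

For Theorem \ref{fg} we follow the plan of \cite[Section 4]{BH}: use residual
freeness to show that a quotient graph is finite, then apply induction to the
vertex groups. A related argument of Wilton appears in
\cite[Proposition 3.3]{Sh}. In our setting the finiteness comes from a single
lemma about homomorphisms to $\Z$, with no analysis of cyclic vertex groups or
of surfaces.

There are other approaches to Theorem \ref{norm}, each of which needs more
machinery. It follows from Wilton's theorem that finitely generated subgroups
of limit groups are virtual retracts \cite{W}, and from the study of
commensurators by means of infinite words in \cite{NS}. Both of these rest on
the embedding theorem that we use. It can also be obtained analytically, from
the positivity of the first $\ell^2$-Betti number \cite{P,PT}. Normalisers in
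pro-$p$ extensions of centralisers are studied in \cite{KZ,SZ}.

Section \ref{ice} states the embedding theorem and collects standard facts
about the associated tree. Theorem \ref{fg} is proved in Section \ref{hom},
and Theorem \ref{norm} in Section \ref{ind}.

\section{Limit groups and extensions of centralisers}\label{ice}

\noindent{\bf Definition}
An {\em ICE group} is a group obtained from a free group of finite rank by
finitely many steps of the following kind: pass from $B$ to
\begin{equation}\label{step}
G=B\ast_C(C\times\<t\>),
\end{equation}
where $C$ is the centraliser in $B$ of a non-trivial element and $\<t\>$ is
infinite cyclic.

\begin{thm}\label{embed}{\em(\cite[Theorem 4]{KM}; see also \cite{CG})}
Every ICE group is a limit group, and every limit group embeds in an ICE group.
\end{thm}

The definition is often given with $\Z^n$ in place of $\<t\>$. By Lemma
\ref{tree}(i) below, such an extension is a succession of $n$ steps of the
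form (\ref{step}).

A free group of rank $r\ge1$ also has the form (\ref{step}), with $B$ free of
rank $r-1$ and $C=1$. Allowing these initial steps, we build every ICE group
from the trivial group, and we call the least number of steps required its
{\em height}.

\begin{lemma}\label{csa}
In a limit group, the centraliser $Z$ of an element $c\neq1$ is abelian and
malnormal, that is, $Z\cap gZg^{-1}=1$ for all $g\notin Z$.
\end{lemma}

\begin{proof}
This is true in free groups. A counterexample consists of $x,y\in Z$ with
$[x,y]\neq1$, or of $x\neq 1$ and $g$ with $x,g^{-1}xg\in Z$ and $[g,c]\neq1$.
Only finitely many inequalities are involved, so some homomorphism would carry
it to a counterexample in a free group.
\end{proof}

From now on $G$ is a non-trivial ICE group, written as in (\ref{step}) with
$B$ of smaller height, and $T$ is the Bass--Serre tree of this splitting
\cite{Serre}. The action of $G$ on $T$ has no inversions. For a subgroup
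$L\subset G$ and a vertex or edge $x$, we write $L_x$ for the stabiliser of
$x$ in $L$. The vertices indexed by $G/B$ are called {\em $B$-vertices}. The
other vertices, and all the edges, have abelian stabilisers.

Let $\tau:G\to\Z$ be the homomorphism with $\tau(B)=0$ and $\tau(t)=1$. It
vanishes on every edge stabiliser.

\begin{lemma}\label{tree}
\begin{enumerate}
\item[\rm(i)] The centraliser of $t$ in $G$ is $C\times\<t\>$.
\item[\rm(ii)] Every abelian subgroup of $G$ is finitely generated.
\item[\rm(iii)] If $e$ and $f$ are distinct edges at a $B$-vertex, then no
non-trivial element of $G_e$ commutes with a non-trivial element of $G_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\tau(t)\neq0$, the element $t$ fixes no edge. So it fixes only the
vertex $C\times\<t\>$, and its centraliser must fix that vertex too.

(ii) Let $K$ be the kernel of the retraction $G\to B$ that kills $t$. It acts
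on $T$ with trivial edge stabilisers and with trivial or infinite cyclic vertex
stabilisers, so it is free. An abelian subgroup of $G$ thus meets $K$ in a
cyclic group, and its image in $B$ is finitely generated by induction on height.

(iii) After conjugation, $G_e=C$ and $G_f=gCg^{-1}$ with $g\in B\setminus C$.
By Lemma \ref{csa}, $C$ is malnormal in $B$. So an element of $G_f$ that
commutes with a non-trivial element of $C$ lies in $C\cap gCg^{-1}=1$.
\end{proof}

\section{First homology and finite generation}\label{hom}

In this section we prove Theorem \ref{fg}. We begin by constructing
homomorphisms to $\Z$.

\begin{lemma}\label{char}
If a subgroup $L\subset G$ does not fix the edge $e$, then some non-zero
homomorphism $L\to\Z$ vanishes on $L_e$.
\end{lemma}

\begin{proof}
We may assume that $G_e=C$. If $\tau(L)\neq0$, take $\tau|_L$. Otherwise
choose $x\in L\setminus C$. As $\tau(x)=0$, we have $x\notin C\times\<t\>$, so
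$[x,t]\neq1$ by Lemma \ref{tree}(i). Choose a homomorphism $\phi$ from $G$ to
a free group with $\phi([x,t])\neq1$. The group $\phi(L_e)$ centralises
$\phi(t)\neq1$, so it is cyclic.

If the free group $\phi(L)$ is non-abelian, map it onto $\Z^2$ and compose
with a non-zero homomorphism $\Z^2\to\Z$ that kills the cyclic image of $L_e$.
If $\phi(L)$ is abelian, then $\phi(L)\cong\Z$. In this case $\phi(L_e)$
centralises the non-commuting elements $\phi(x)$ and $\phi(t)$, so it is
trivial and we can take $\phi|_L$.
\end{proof}

\begin{prop}\label{finite}
Let $S\subset G$ be a subgroup with $\dim_\Q H_1(S,\Q)<\infty$, let $v$ be any
vertex of $T$, and let $T'=\bigcup_{s\in S}[v,sv]$ be the subtree spanned by
the orbit $Sv$. Then the graph $S\backslash T'$ is finite, and
$\dim_\Q H_1(S_v,\Q)<\infty$.
\end{prop}

\begin{proof}
Choose $s_1,\dots,s_d\in S$ whose classes span $H_1(S,\Q)$. We claim that each
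edge $e$ of $T'$ has an $S$-translate in one of the segments $[v,s_iv]$.

Suppose not. Collapse all edges of $T'$ outside the orbit $Se$, and let
$P\subset S$ be the stabiliser of the image of $v$ in the resulting tree. Then
$P$ contains every $s_i$. But $P\neq S$, because $e$ lies in some segment
$[v,sv]$. The new tree has one orbit of edges. So, after replacing $e$ by a
translate, either $S$ is an HNN extension of $P$, or
$$S=P\ast_{S_e}L\qquad\mbox{with } L\neq S_e.$$
In both cases there is a non-zero homomorphism $S\to\Z$ that vanishes on $P$.
In the first case, send the stable letter to $1$; in the second, use Lemma
\ref{char} on $L$. This contradicts the choice of the $s_i$, and proves the
claim.

Thus $S$ is the fundamental group of a graph of groups over the finite graph
$S\backslash T'$, with $S_v$ as a vertex group. The edge groups are finitely
generated, by Lemma \ref{tree}(ii). Hence the homomorphisms $S_v\to\Q$ that
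vanish on the incident edge groups form a subspace of finite codimension in
${\rm Hom}(S_v,\Q)$. Each of them extends to $S$, by sending the other vertex
groups and the stable letters to $0$. So this subspace has dimension at most
$d$, and $H_1(S_v,\Q)$ is finite-dimensional.
\end{proof}

\noindent{\bf Theorem \ref{fg}}
{\em Every subgroup $S$ of a limit group with $\dim_\Q H_1(S,\Q)<\infty$ is
finitely generated.}

\begin{proof}
By Theorem \ref{embed}, $S$ lies in an ICE group $G$. We use induction on the
height of $G$; at height $0$ there is nothing to prove. By Proposition
\ref{finite}, $S$ is the fundamental group of a finite graph of groups whose
vertex groups $S_v$ satisfy $\dim_\Q H_1(S_v,\Q)<\infty$. If $v$ is a
$B$-vertex, then $S_v$ is finitely generated by induction. Otherwise it is
finitely generated by Lemma \ref{tree}(ii). Hence $S$ is finitely generated.
\end{proof}

\section{The index of a subgroup in its normaliser}\label{ind}

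It remains to prove Theorem \ref{norm}. We use two basic facts about actions
on trees without inversions \cite[I.6.4--6.5]{Serre}. A finitely generated
group that fixes no vertex contains a hyperbolic element. The axis of such an
element lies in every non-empty subtree that the element preserves.

\medskip

\noindent{\bf Theorem \ref{norm}}
{\em Let $H\neq 1$ be a finitely generated subgroup of a limit group $\G$,
with normaliser $N$. Then $N$ is abelian or $N/H$ is finite.}

\begin{proof}
Enlarging $\G$ can only enlarge $N$, so by Theorem \ref{embed} we may assume
that $\G$ is an ICE group $G$. Again we use induction on height, the case of
height $0$ being vacuous.

If $H$ is abelian, let $Z$ be the centraliser of one of its non-trivial
elements. For $n\in N$ we have $H\subset Z\cap nZn^{-1}$, so Lemma \ref{csa}
shows that $N\subset Z$ and that $N$ is abelian.

If $H$ is non-abelian and fixes a vertex $v$, then $v$ is a $B$-vertex. It is
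the only fixed vertex, because edge stabilisers are abelian. Hence
$N\subset G_v\cong B$, and we are done by induction.

We may therefore assume that $H$ contains a hyperbolic element. Choose a
$B$-vertex $v$ on its axis, and let $e$ and $f$ be the two edges of the axis
at $v$. Let $E$ be the set of all edges that lie on axes of hyperbolic elements
of $H$. This set is $N$-invariant. It lies in the subtree spanned by $Hv$, so
$H\backslash E$ is finite by Proposition \ref{finite}. The group $Q=N/H$ acts
on this finite set, and the stabilisers of $He$ and $Hf$ are the images of
$N_e$ and $N_f$. Both images therefore have finite index in $Q$.

Suppose that $Q$ is infinite. Then the two images intersect non-trivially, so
there exist
$$a\in N_e,\quad b\in N_f\qquad\mbox{with}\qquad aH=bH\neq H.$$
By Lemma \ref{tree}(iii), $a$ and $b$ do not commute. Thus $N_v$ is
non-abelian, and its normal subgroup $H_v$ contains $a^{-1}b\neq1$. Moreover
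$H_v$ is finitely generated, by Proposition \ref{finite} and Theorem \ref{fg}.
The inductive hypothesis, applied to $H_v\subset G_v\cong B$, now shows that
$N_v/H_v$ is finite. But $N_v/H_v$ is the image of $N_v$ in $Q$, which contains
the image of $N_e$ and so has finite index. This contradicts the assumption
that $Q$ is infinite.
\end{proof}

\end{document}
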